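\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HQ}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\CK}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\bo}{\mathcal{O}^*}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\GEN}[1]{\langle #1\rangle}

\title[The Congruence Subgroup Problem for group rings]{A solution of the Congruence Subgroup Problem for group rings of finite groups}
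\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19B37, 20H05; 16U60, 20C05, 20C15}
\keywords{Congruence Subgroup Problem; group rings; Frobenius--Schur indicator}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $R$ an order in a number field. We determine all pairs $(R,G)$ for which every subgroup of finite index in the unit group of $RG$ is a congruence subgroup. For $R=\Z$ this happens exactly when every non-linear irreducible character of $G$ is orthogonal, or symplectic of degree $2$, and $G$ has no dihedral quotient of order $6$ or $8$. We describe the groups that occur in terms of totally orthogonal groups, abelian groups, generalized dicyclic groups and four groups of orders $32$, $64$, $128$ and $256$. We also compute the congruence kernel whenever it is finite. Finally, the classification of the minimal groups with an exceptional component, due to Caicedo and del R\'{\i}o over $\Q$ and later extended to abelian fields, is completed for all number fields.
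\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a $\Z$-order in a finite dimensional semisimple $\Q$-algebra, and write $\U(\Lambda)$ for its unit group. A \emph{congruence subgroup} is a subgroup containing
$$\U(\Lambda,m)=\U(\Lambda)\cap(1+m\Lambda)$$
for some $m\ge1$. Such subgroups have finite index, and the \emph{Congruence Subgroup Problem} (CSP) is said to have a positive solution for $\Lambda$ when there are no other subgroups of finite index. The profinite completion of $\U(\Lambda)$ maps onto its completion along the groups $\U(\Lambda,m)$. The kernel $\CK(\Lambda)$ of this map is the \emph{congruence kernel}, and a positive solution means that $\CK(\Lambda)=1$.

Throughout, $G$ is a finite group, $F\subset\C$ is a number field and $R$ is an order in $F$. We study $\Lambda=RG$. The kernel $\CK(RG)$ is known to be finite unless $FG$ has an \emph{exceptional} simple component, that is, one of the following.
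\begin{itemize}
\item[(EC1)] A division algebra that is neither a field nor a totally definite quaternion algebra.
\item[(EC2)] $M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$.
\end{itemize}

Caicedo and del R\'{\i}o \cite[Theorem~1.1]{CdR} found the groups $G$ that are minimal, with respect to quotients, among those for which $\Q G$ has an exceptional component. There are $19$ groups with a component of type (EC2), and these force $\CK(\Z G)$ to be infinite. There are also three infinite families of type (EC1), about whose congruence kernels no conclusion was drawn. The components of type (EC2) were later determined completely in \cite{EKV,BCV}, and B\"achle, Caicedo and Van Gelder \cite{BCV} found the minimal groups for type (EC1) over abelian number fields. The infinite kernels coming from type (EC2) are investigated in \cite{CRZ,CJT}. To our knowledge, the CSP itself, namely the question of when $\CK(\Z G)$ is trivial, has not been answered.

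We answer it for every $G$ and every $R$. The apparent obstacle is the lack of a finiteness theorem for components of type (EC1), and our strategy is to avoid the need for one. The metaplectic kernel, computed by Prasad and Rapinchuk \cite{PR96}, bounds the congruence kernel from below even when the latter is not known to be finite. For an algebra of type (EC1) this bound is non-trivial unless the algebra splits at a real place, and this never happens for an algebra spanned by a finite group. The CSP thus becomes a problem on Frobenius--Schur indicators, which we then translate into the structure of $G$.

A finite group is \emph{totally orthogonal} if all its complex representations can be realized over $\R$. A non-abelian group is \emph{generalized dicyclic} if it has an abelian subgroup of index $2$ inverted by an element of order $4$ outside it. We write $\D_n$ and $\q_n$ for the dihedral and dicyclic groups of order $n$. Let $\F_4=\F_2(\omega)$ and fix epimorphisms $a\mapsto\bar a$ from $\q_8$ and from $C_4\times C_4$ onto the additive group of $\F_4$. Define four groups, indexed by their orders:
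\begin{align*}
X_{32}&=\{(a,u)\in\q_8\times(C_4\times C_4):\bar u=\bar a\},\\
X_{64}&=\q_8\times\q_8,\\
X_{128}&=\{(a,b,c)\in\q_8^3:\bar c=\bar a+\bar b\},\\
X_{256}&=\{(a,b,c,d)\in\q_8^4:\bar c=\bar a+\bar b,\ \bar d=\bar a+\omega\bar b\}.
\end{align*}

\begin{theorem}\label{Main}
Let $M$ be the subgroup generated by the involutions of $G$ and let $N=[M,G]$. If $F$ is totally imaginary, the CSP has a positive solution for $RG$ if and only if $G$ is abelian. If $F$ has a real embedding, it has a positive solution if and only if the following four conditions hold.
\begin{itemize}
\item[(a)] $M$ is totally orthogonal.
\item[(b)] $|C_M(g)|=[M:N]$ for every $g\in G\setminus M$.
\item[(c)] Either $G/N$ is abelian, or $F$ is totally real and $G/N$ is generalized dicyclic or isomorphic to $C_2^s\times X_n$ with $s\ge0$ and $n\in\{32,64,128,256\}$.
\item[(d)] If $F=\Q$, then neither $\D_6$ nor $\D_8$ is a quotient of $G$.
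\end{itemize}
\end{theorem}

The answer can also be read from the character table, and so can the kernel itself when it is finite. Choose one character in each $\mathrm{Gal}(\overline\Q/F)$-orbit of non-linear irreducible characters of $G$. Discard the orthogonal ones if $F$ has a real embedding, and discard the symplectic ones of degree $2$ if $F$ is totally real. Let $\X_F(G)$ be the remaining set and put
$$\mu_F(G)=\prod_{\chi\in\X_F(G)}\mu(F(\chi)),$$
where $\mu(K)$ is the group of roots of unity of $K$.

\begin{theorem}\label{Kernel}
There is a continuous epimorphism $\CK(RG)\to\mu_F(G)$, and it is an isomorphism whenever $\CK(RG)$ is finite. Moreover $\CK(RG)=1$ if and only if $\X_F(G)$ is empty and condition {\rm(d)} holds. If $FG$ has an exceptional component, then $\CK(RG)\ne1$.
\end{theorem}

For $R=\Z$ this sharpens both sides of the alternative in \cite{CdR}. If $G$ has no quotient in their list, then $\CK(\Z G)\cong\mu_\Q(G)$. For instance, the kernel is $C_2$ for $\mathrm{PSL}(2,7)$, and it is $C_{2p}$ for an extraspecial $p$-group with $p$ odd. If $G$ has a quotient in their list, the three families included, then $\U(\Z G)$ has non-congruence subgroups of finite index.

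\begin{corollary}\label{Consequences}
\leavevmode
\begin{enumerate}
\item If $|G|$ is odd, then $\CK(\Z G)=1$ if and only if $G$ is abelian.
\item If $G$ is not solvable, then $\CK(\Z G)=1$ if and only if $G$ is totally orthogonal and maps onto neither $\D_6$ nor $\D_8$.
\item If $G$ is non-abelian simple, then $\CK(\Z G)=1$ if and only if every element of $G$ is a product of two involutions.
\item $\CK(\Z A_n)=1$ if and only if $n\le6$, $n=10$ or $n=14$.
\end{enumerate}
\end{corollary}

Our last result tells, over any number field, when Theorem~\ref{Kernel} is guaranteed to give the whole kernel. Following \cite{BCV}, call $G$ \emph{$F$-critical} if $FG$ has a component of type (EC1) and no proper quotient of $G$ has this property. Type (EC2) occurs only if $F$ is $\Q$ or imaginary quadratic, where it is covered by \cite{CdR,BCV}. Over every other field, the $F$-critical groups are the exact analogue of the list in \cite{CdR}.

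Write $n_q$ for the largest power of the prime $q$ dividing $n$. Let $p$ be an odd prime, let $d>1$ divide $p-1$, and let $E\subset\Q(\zeta_p)$ be the subfield with $[\Q(\zeta_p):E]=d$. For a prime $q\mid d$, let $W_q$ be the set of primes $w$ of $FE$ above $p$ whose ramification index over $E$ is prime to $q$. We call $(p,d)$ \emph{admissible} if no $W_q$ is empty, and then we put
$$k_F(p,d)=\prod_{q\mid d}\ \min_{w\in W_q}(\mathrm{N}w-1)_q,$$
where $\mathrm{N}w$ is the order of the residue field. Let $\PP(F)$ consist of those pairs $(H,p)$ among
$$(\q_8,2),\qquad(\SL(2,3),2),\qquad(\q_{4p},p)\ \text{ with }p\equiv3\bmod4\text{ prime}$$
for which $F$ has a completion of odd degree over $\Q_p$. We say that $F$ is \emph{mixed} if it has both real and non-real embeddings. The remaining notation is fixed in Section~\ref{SectionNotation}.

\begin{theorem}\label{Critical}
For an arbitrary number field $F$, the $F$-critical groups are the following.
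\begin{enumerate}
\item $C_p\rtimes_kC_{dk}$, where $(p,d)$ is admissible, $k=k_F(p,d)>2$, and $d>2$ if $F$ is mixed.
\item For $F$ totally real: $C_p\rtimes_kC_{2k}$, where $(\q_{4p},p)\in\PP(F)$, $p$ is odd and $k=(p^2-1)_2$.
\item For $F$ totally real: $H\times C_\ell$, where $(H,p)\in\PP(F)$, $\ell$ is a prime not dividing $|H|$, and $o_\ell(p)$ is odd.
\item For $F$ totally imaginary: the groups $H$ with $(H,p)\in\PP(F)$.
\item For $F$ mixed: $\q_{2^n}$ with $n\ge3$, $\q_{4p}$ with $p$ an odd prime, $\SL(2,3)$, $\bo$ and $\SL(2,5)$.
\end{enumerate}
\end{theorem}

These results have two limits. First, we do not decide whether $\CK(\Z G)$ is finite for the three families of \cite{CdR}. We show that it is non-trivial, and that it is either $\mu_\Q(G)$ or infinite. Second, we do not list the totally orthogonal groups. This class contains all symmetric groups and is closed under direct products, so we treat it as a basic ingredient.

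The arithmetic input is due to the authors cited in Theorem~\ref{Known}. A stable counterpart of $\mu_F(G)$ appears in the study of $SK_1(\Z G)$; see \cite{Oliver}. The groups in Theorem~\ref{Main} have only real non-linear irreducible characters, and that larger class was studied by Chillag and Mann \cite{CM}.

\section{Notation, preliminaries and tools}\label{SectionNotation}

We write $C_n$ for a cyclic group of order $n$, $\zeta_n$ for a primitive $n$-th root of unity, and $o_n(p)$ for the order of $p$ modulo $n$. In a semidirect product $C_p\rtimes_kC_n$, the subscript is the order of the kernel of the action. The \emph{binary polyhedral} groups are the non-abelian finite subgroups of $\SU(2)$. They are $\q_{4m}$ with $m\ge2$, $\SL(2,3)$, the binary octahedral group $\bo$, and $\SL(2,5)$.

Standard facts on characters and on simple algebras can be found in \cite{Isaacs} and \cite{Reiner}. The indicator of $\chi\in\Irr(G)$ is $\nu(\chi)=|G|^{-1}\sum_g\chi(g^2)$. It is $1$, $-1$ or $0$ according as $\chi$ is orthogonal, symplectic or non-real. An irreducible character of degree $2$ is symplectic if and only if its determinant is trivial. If it is orthogonal, its image is a non-abelian dihedral group. In a representation with a non-degenerate invariant alternating form, every orthogonal constituent has even multiplicity.

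We call $G$ \emph{almost orthogonal} if each of its non-linear irreducible characters is orthogonal, or symplectic of degree $2$. This property passes to quotients.

Let $A_\chi$ be the simple component of $FG$ attached to $\chi$. It has degree $\chi(1)$ and centre $F(\chi)$, and it is obtained from the corresponding component of $\Q G$ by extending scalars from $\Q(\chi)$. The abelian field $\Q(\chi)$ is totally real or totally imaginary, and Galois conjugate characters have the same indicator. Hence $F(\chi)$ has a real place exactly when $\chi$ is real and $F$ has a real embedding. In that case $A_\chi$ splits at all real places if $\chi$ is orthogonal, and at none if $\chi$ is symplectic. In particular, $A_\chi$ is a totally definite quaternion algebra if and only if $F$ is totally real and $\chi$ is symplectic of degree $2$.

\begin{lemma}\label{RealDivision}
If $\chi$ is real and non-linear and $A_\chi$ is a division algebra, then $\chi$ is symplectic of degree $2$.
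\end{lemma}

\begin{proof}
The Schur index of a real character is at most $2$, by the Brauer--Speiser theorem, so $\chi(1)=2$. If $\chi$ were orthogonal, the image of $G$ in $A_\chi$ would contain a non-central involution. But the only involution in a division algebra is $-1$.
\end{proof}

For a simple algebra $A$, let $\CK^1(A)$ be the congruence kernel of the group of elements of reduced norm $1$ in a maximal order of $A$. If $A$ is a field or a totally definite quaternion algebra, that group is finite and $\CK^1(A)=1$. The following reduction is standard; compare \cite[2.4]{PRsurvey}.

\begin{lemma}\label{Product}
If $\Lambda$ is an order in $\prod_iA_i$ with each $A_i$ simple, then $\CK(\Lambda)\cong\prod_i\CK^1(A_i)$.
\end{lemma}

\begin{proof}
Take a maximal order $\Lambda'$ and $m\ge1$ with $m\Lambda'\subseteq\Lambda\subseteq\Lambda'$. Then $\U(\Lambda',mn)\subseteq\U(\Lambda,n)\subseteq\U(\Lambda',n)$ for all $n$. So $\U(\Lambda)$ is open in $\U(\Lambda')$ for both topologies and carries the induced ones, whence $\CK(\Lambda)=\CK(\Lambda')$. A maximal order is a product of maximal orders in the components. We may therefore assume that $\Lambda$ is maximal in a simple algebra $A$.

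Let $\Gamma=\U(\Lambda)$, let $\Gamma^1$ be its norm one subgroup, and let $Z$ be the unit group of the centre of $\Lambda$. If $Z_0$ is torsion-free of finite index in $Z$, then $\Gamma^1\times Z_0$ has finite index in $\Gamma$. Hence the reduced norm gives an exact sequence of profinite completions $1\to\widehat{\Gamma^1}\to\widehat\Gamma\to\widehat Z$. The reduced norm is continuous for the congruence topologies, and on $Z$ the congruence topology is the profinite one \cite{Chevalley}. Thus $\CK(\Lambda)\subseteq\widehat{\Gamma^1}$. Since the congruence topology of $\Gamma^1$ is induced by that of $\Gamma$, we get $\CK(\Lambda)=\CK^1(A)$.
\end{proof}

Let $A$ be central simple over a number field $K$ and let $\bG=\SL_1(A)$. Write $\A$ and $\A_f$ for the adeles and the finite adeles of $K$. Define the metaplectic kernel
$$\mathrm{Met}(\bG)=\ker\big(H^2_{\rm m}(\bG(\A),\R/\Z)\to H^2(\bG(K),\R/\Z)\big),$$
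and define $\mathrm{Met}_f(\bG)$ in the same way using $\A_f$. Here $H^2_{\rm m}$ is measurable cohomology, which classifies topological central extensions.

\begin{theorem}\label{Known}
Suppose that $A$ is neither a field nor a totally definite quaternion algebra.
\begin{enumerate}
\item $\CK^1(A)$ maps continuously onto the dual group of $\mathrm{Met}_f(\bG)$. If $\CK^1(A)$ is finite, this map is an isomorphism.
\item $\mathrm{Met}(\bG)$ is isomorphic to the dual group of $\mu(K)$. If $A$ splits at some real place, then $\mathrm{Met}_f(\bG)$ is trivial.
\item If $A$ is not exceptional, then $\CK^1(A)$ is finite. The group $\CK^1(M_2(\Q))$ is infinite.
\end{enumerate}
\end{theorem}

Part (1) is \cite[3.4--3.6 and Theorem~2]{PRsurvey}, applied to the set of archimedean places. The Margulis--Platonov property assumed there is a theorem for all groups $\SL_1(A)$; see \cite[3.5]{PRsurvey}. Part (2) is proved in \cite{PR96} and stated in \cite[Theorem~3]{PRsurvey}; note that $\SL_n(\R)$ is not simply connected. Both parts apply to division algebras. Part (3) collects the results of \cite{BMS,Serre,Rag1,Rag2} on isotropic groups.

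We also need three facts on finite groups.

\begin{lemma}\label{Centralizers}
Let $M\unlhd G$ and $N=[M,G]$. Then $|C_M(g)|=[M:N]$ for all $g\in G\setminus M$ if and only if every $\theta\in\Irr(M)\setminus\Irr(M/N)$ induces irreducibly to $G$.
\end{lemma}

\begin{proof}
By Brauer's permutation lemma, $g$ fixes as many irreducible characters of $M$ as conjugacy classes of $M$. Counting commuting pairs in $gM\times M$ shows that this number is $|M|^{-1}\sum_{x\in gM}|C_M(x)|$. Each term $|C_M(x)|$ is at least $[M:N]$, because $x^M\subseteq xN$. The $[M:N]$ irreducible characters of $M/N$ are fixed by $g$. So $g$ fixes no others if and only if $|C_M(x)|=[M:N]$ for all $x\in gM$. Finally, $\theta^G$ is irreducible if and only if no $g\notin M$ fixes $\theta$.
\end{proof}

Let $V$ be a finite $\F_2$-vector space, and let $\av$ denote the average of a function on $V$. For a subspace $U$ of codimension $2$, let $s_U$ be the function equal to $1$ on $U$ and to $-1$ elsewhere.

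\begin{lemma}\label{Squares}
Let $H$ be a central extension of $V$ by an elementary abelian $2$-group $Z$. For $\varepsilon\in\Irr(Z)$ define $s_\varepsilon(hZ)=\varepsilon(h^2)$.
\begin{enumerate}
\item The squaring map $V\to Z$ determines $H$ up to isomorphism.
\item If $\chi\in\Irr(H)$ lies over $\varepsilon$, then $\nu(\chi)=\chi(1)\av(s_\varepsilon)$.
\item We have $\av(s_U)=-\frac12$ and $\av(s_{U_1}s_{U_2})=2^{2-c}$, where $c$ is the codimension of $U_1\cap U_2$.
\item If $U_1,U_2,U_3$ meet pairwise in codimension $4$, then $\av(s_{U_1}s_{U_2}s_{U_3})=2^{3-c}-\frac14$, where $c$ is the codimension of $U_1\cap U_2\cap U_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual identification of $H^2(V,\F_2)$ with the quadratic forms on $V$. Part (2) holds because $\chi(h^2)=\chi(1)\varepsilon(h^2)$. For (3) and (4), write $s_U=2\cdot1_U-1$ and expand. The last average is $8\cdot2^{-c}-\frac{12}{16}+\frac64-1$.
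\end{proof}

The third fact is the part of Amitsur's classification that we use.

\begin{theorem}[{\cite{Amitsur}, \cite[Theorems 2.1.4 and 2.1.5]{SW}}]\label{Amitsur}
A finite subgroup of a division ring of characteristic zero is a direct product of groups of pairwise coprime orders, each of which is cyclic, binary polyhedral, or of the form $C_{p^a}\rtimes C_n$. In the last case $p$ is an odd prime, $p\nmid n$, $n>1$, and every non-trivial Sylow subgroup of $C_n$ acts non-trivially.
\end{theorem}

\section{The congruence kernel}

Here we prove Theorem~\ref{Kernel}.

\begin{lemma}\label{Metaplectic}
Let $A$ be as in Theorem~\ref{Known}. If $A$ splits at no real place, then $\mathrm{Met}_f(\bG)\cong\mathrm{Met}(\bG)$.
\end{lemma}

\begin{proof}
Write $\bG(\A)=\bG_\infty\times\bG(\A_f)$. By hypothesis, $\bG_\infty$ is a product of groups $\SL_n(\C)$ and $\SL_{n/2}(\HQ)$. So it is a connected, simply connected, semisimple Lie group. Any topological central extension $\mathcal E$ of $\bG(\A)$ by $\R/\Z$ therefore splits over $\bG_\infty$. The splitting is unique because $\bG_\infty$ is perfect, and hence its image is normal in $\mathcal E$. Dividing by this image gives a central extension of $\bG(\A_f)$ whose pull-back is $\mathcal E$.

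Thus inflation $H^2_{\rm m}(\bG(\A_f),\R/\Z)\to H^2_{\rm m}(\bG(\A),\R/\Z)$ is surjective. It is injective because $\bG(\A_f)$ is a direct factor. It commutes with restriction to $\bG(K)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kernel}]
By Lemma~\ref{Product}, it suffices to examine each $\CK^1(A_\chi)$. This group is trivial if $\chi$ is linear, and also if $F$ is totally real and $\chi$ is symplectic of degree $2$.

Suppose that $\chi$ is non-linear and orthogonal and that $F$ has a real embedding. Then $A_\chi$ splits at a real place, and it is not a division algebra by Lemma~\ref{RealDivision}. The only exceptional algebra with these two properties is $M_2(\Q)$. By Theorem~\ref{Known}, $\CK^1(A_\chi)$ is infinite if $A_\chi\cong M_2(\Q)$ and trivial otherwise. The finite groups spanning $M_2(\Q)$ are $\D_6$, $\D_8$ and $\D_{12}$, and the last maps onto the first. So $M_2(\Q)$ occurs exactly when (d) fails.

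Finally let $\chi\in\X_F(G)$. Then $A_\chi$ is neither a field nor a totally definite quaternion algebra, and it splits at no real place. By Theorem~\ref{Known} and Lemma~\ref{Metaplectic}, $\CK^1(A_\chi)$ maps onto $\mu(F(\chi))$, isomorphically if it is finite. As $-1\in\mu(F(\chi))$, it is never trivial.

These cases give all the assertions. For the last one, note that an exceptional component is either $M_2(\Q)$ or $A_\chi$ with $\chi\in\X_F(G)$.
\end{proof}

If $F$ is totally imaginary, then $\X_F(G)$ is empty only for abelian $G$, which proves that case of Theorem~\ref{Main}. If $F$ is totally real, $\X_F(G)$ is empty if and only if $G$ is almost orthogonal. If $F$ is mixed, it is empty if and only if $G$ is almost orthogonal and has no symplectic character. In these two cases it remains to show that emptiness is equivalent to (a)--(c).

\section{Sufficiency}

\begin{proposition}\label{Sufficiency}
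If $F$ has a real embedding and {\rm(a)--(c)} hold, then $\X_F(G)$ is empty.
\end{proposition}

\begin{proof}
Let $\chi\in\Irr(G)$ with $N\not\subseteq\ker\chi$. By (b) and Lemma~\ref{Centralizers}, $\chi$ is induced from $M$, so it is orthogonal by (a). This settles the case where $G/N$ is abelian. We are left to check that the other groups in (c) are almost orthogonal. A direct factor $C_2^s$ makes no difference.

A non-linear irreducible character of a generalized dicyclic group has degree $2$. It vanishes outside the abelian subgroup of index $2$ and has the form $\alpha+\bar\alpha$ on that subgroup, so it is real. The centre of $X_{32}$ is elementary abelian of index $4$. Its non-linear irreducible characters have degree $2$ and vanish outside the centre, so they are real too.

The groups $X_{64}$ and $X_{128}$ are quotients of $X_{256}$. Apply Lemma~\ref{Squares} to $X_{256}$, with $Z=\{\pm1\}^4$ and $V=\F_4^2$. The four coordinate characters of $Z$ give the functions $s_U$ for four of the five $\F_4$-lines $U$ of $V$. Each non-zero vector lies on exactly one line, so the product of all five functions is $1$. Hence for $\varepsilon\ne1$ the function $s_\varepsilon$ is either $s_U$, or $s_Us_{U'}$ with $U\ne U'$. Its average is $-\frac12$ or $\frac14$. The characters over $\varepsilon$ are accordingly symplectic of degree $2$ or orthogonal of degree $4$. Those over $\varepsilon=1$ are linear.
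\end{proof}

\section{Necessity}

Let $\Sm(G)$ consist of the linear characters of $G$ together with its symplectic irreducible characters of degree $2$. We first identify the common kernel of these characters, and then classify the quotient by it.

\begin{proposition}\label{Structure}
If $G$ is almost orthogonal, then {\rm(a)} and {\rm(b)} hold, and $N=\bigcap_{\rho\in\Sm(G)}\ker\rho$.
\end{proposition}

\begin{proof}
Let $N_0$ be this intersection and put $M_0=\{g\in G:g^2\in N_0\}$. In $\C^\times$ and in $\SU(2)$ the only solutions of $x^2=1$ are $\pm1$. So $M_0$ consists of the elements acting as $\pm1$ in every $\rho\in\Sm(G)$. It is a normal subgroup containing $M$, and $M_0/N_0$ is a central elementary abelian $2$-subgroup of $G/N_0$. Put $Y=\Irr(G)\setminus\Irr(G/N_0)$. By hypothesis, all members of $Y$ are orthogonal.

We claim that
\begin{equation}\label{Twist}
\chi\rho/\rho(1)\in Y\qquad\text{for all }\chi\in Y\text{ and }\rho\in\Sm(G).
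\end{equation}
The restriction of $\chi\rho$ to $N_0$ has no trivial constituent, so all constituents of $\chi\rho$ lie in $Y$. This proves the claim for linear $\rho$. If $\rho$ is symplectic, then the representation affording $\chi\rho$ has a non-degenerate invariant alternating form. All its constituents are orthogonal, so $\chi\rho/2$ is a character. Its norm is at most $1$, because $|\rho(g)|\le2$ for all $g$. Hence it is irreducible, and \eqref{Twist} follows.

Fix $\chi\in Y$. If $f$ is any product of functions $\rho/\rho(1)$ with $\rho\in\Sm(G)$, then $\chi f\in Y$, and so
$$\sum_{g\in G}\chi(g^2)f(g^2)=|G|.$$
The functions $\rho/\rho(1)$ are simultaneously equal to $1$ exactly on $N_0$. By polynomial interpolation, the characteristic function of $N_0$ is a linear combination of such products $f$. Evaluating at the identity shows that its coefficients add up to $1$. Therefore $\sum_{g\in M_0}\chi(g^2)=|G|$. Writing $\chi_{M_0}=\sum_\theta a_\theta\theta$ with $\theta\in\Irr(M_0)$, we obtain
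$$[G:M_0]=\sum_\theta a_\theta\nu(\theta)\le\sum_\theta a_\theta^2=\frac1{|M_0|}\sum_{g\in M_0}|\chi(g)|^2\le[G:M_0].$$
So $\chi_{M_0}$ is a sum of $[G:M_0]$ distinct orthogonal characters. By Clifford's theorem each of them induces irreducibly to $G$.

Every $\theta\in\Irr(M_0)\setminus\Irr(M_0/N_0)$ lies under some $\chi\in Y$. Hence it is orthogonal and induces irreducibly. The characters of $M_0/N_0$ are orthogonal as well, so $M_0$ is totally orthogonal.

A totally orthogonal group is generated by its involutions \cite{WG}; we recall the argument. The equation $x^2=1$ has the same solutions in $M_0$ and in $M$, so
$$\sum_{\theta\in\Irr(M_0)}\theta(1)=\sum_{\eta\in\Irr(M)}\nu(\eta)\eta(1)\le\sum_{\eta\in\Irr(M)}\eta(1).$$
On the other hand, $\sum_\theta\theta_M$ contains every $\eta$, and it contains $1_M$ at least twice if $M\ne M_0$. Thus $M=M_0$, which proves (a).

Clearly $N\subseteq N_0$. If $M=G$, there are no symplectic characters, and $N_0=G'=N$. If $M\ne G$, the irreducible characters of $M/N$ are $G$-invariant and do not induce irreducibly. They are therefore trivial on $N_0$, and again $N_0=N$. Now Lemma~\ref{Centralizers} gives (b).
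\end{proof}

\begin{proposition}\label{Quotient}
Let $H$ be a non-abelian almost orthogonal group in which the kernels of the characters in $\Sm(H)$ intersect trivially. Then $H$ is generalized dicyclic or isomorphic to $C_2^s\times X_n$ with $n\in\{32,64,128,256\}$.
\end{proposition}

\begin{proof}
An involution acts as $\pm1$ in each member of $\Sm(H)$, so all involutions of $H$ are central. Since $H$ is not abelian, it has at least one symplectic character of degree $2$. The letter $\psi$ will denote any such character.

\emph{Case 1: $H$ has an orthogonal irreducible character $\delta$ of degree $2$.} Its image is dihedral. So $\delta=\alpha^H$, where $\alpha$ is a linear character of a subgroup $A$ of index $2$, and $\alpha^t=\bar\alpha\ne\alpha$ for $t\notin A$.

Suppose that some $\psi_A$ is irreducible. Then $\delta\psi=(\alpha\psi_A)^H$ is either irreducible of degree $4$ or the sum of two distinct extensions of $\alpha\psi_A$. Such extensions have non-trivial determinant, because $\det(\alpha\psi_A)=\alpha^2$. In both cases the constituents of $\delta\psi$ must be orthogonal, and they have multiplicity one. This is impossible, since $\delta\psi$ carries a non-degenerate invariant alternating form. So every $\psi_A$ is reducible. Then $A'$ lies in the kernel of every member of $\Sm(H)$, and $A$ is abelian.

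If $\beta\in\Irr(A)$ and $\beta^t\ne\beta$, then $\beta^H$ is irreducible and real, so $\bar\beta\in\{\beta,\beta^t\}$. Thus $\Irr(A)$ is the union of the three subgroups
$$\{\beta:\beta^t=\beta\},\qquad\{\beta:\bar\beta=\beta\},\qquad\{\beta:\beta^t=\bar\beta\}.$$
The first two miss $\alpha$. If the third is all of $\Irr(A)$, then $t$ inverts $A$. In that case $t^4=1$, and $t^2\ne1$ because $t$ is not central, so $H$ is generalized dicyclic.

Otherwise all three subgroups are proper, and three proper subgroups covering a group have index $2$. The index of the first is $|H'|=[A:C_A(t)]$. So $|H'|=2$, and $Z=Z(H)$ has index $4$. A character of $Z$ that is non-trivial on $H'$ lies under a non-linear irreducible character, and is therefore real. These characters generate $\Irr(Z)$, so $Z$ is an elementary abelian $2$-group.

Write $H=\GEN{Z,x,y}$. The squares $x^2$, $y^2$, $(xy)^2$ are non-trivial, and their product is $[x,y]\ne1$. If two of them coincide, we may assume that $x^2=y^2$. Then $[x,y]=(xy)^2$, so $x$ inverts $\GEN{Z,xy}$ and $H$ is generalized dicyclic. If they are distinct, they are linearly independent in $Z$. Then $H\cong C_2^s\times X_{32}$ by Lemma~\ref{Squares}(1).

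\emph{Case 2: $H$ has no orthogonal irreducible character of degree $2$.} The image of $\psi$ is binary polyhedral. It is not $\SL(2,3)$, which has non-real irreducible characters of degree $2$. It is not $\bo$ or $\SL(2,5)$, which have symplectic irreducible characters of degree $4$. It is not $\q_{4m}$ with $m>2$, which maps onto $\D_{2m}$. So it is $\q_8$. If $\lambda$ is a linear character, then $\psi\lambda$ must be symplectic, so $\lambda^2=\det(\psi\lambda)=1$.

It follows that $H$ embeds in a product of copies of $\q_8$ and $C_2$, and that Lemma~\ref{Squares} applies with $Z=H'$ and $V=H/H'$. For $\varepsilon\ne1$ the characters over $\varepsilon$ are non-linear, whence
\begin{equation}\label{Averages}
\av(s_\varepsilon)=-\tfrac12\qquad\text{or}\qquad0<\av(s_\varepsilon)<\tfrac12.
\end{equation}
The map $\varepsilon\mapsto s_\varepsilon$ is an injective homomorphism, because $H'$ is generated by squares. Each $\psi$ lies over a character $\varepsilon$ with $s_\varepsilon=s_U$, where $U$ is the kernel of $V\to\q_8/\{\pm1\}$. By hypothesis these characters generate $\Irr(Z)$. Let $U_1,\dots,U_r$ be the distinct subspaces that arise. If $r=1$, then $H\cong C_2^s\times\q_8$, which is generalized dicyclic.

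Let $r\ge2$. Two of the $U_i$ meeting in codimension $3$ would give the average $\frac12$. So by \eqref{Averages} they meet pairwise in codimension $4$. Three of them meeting in codimension $5$ or $6$ would give the average $0$ or $-\frac18$, which is also excluded. Hence all $U_i$ contain $U_0=U_1\cap U_2$, and they define pairwise complementary planes in $V/U_0$.

Identify $V/U_0$ with $\F_4^2$ so that the first two planes are $x=0$ and $y=0$, and the third, if present, is $x=y$. Any further plane is the graph of an additive automorphism of $\F_4$ fixing only $0$. So it is $x=\omega y$ or $x=\omega^2y$. Applying the Frobenius automorphism if necessary, we may take the fourth plane to be $x=\omega y$. The functions of the first four planes are multiplicatively independent, and the function of the fifth is their product. Thus the first $\min(r,4)$ of them correspond to a basis of $\Irr(Z)$. The squaring map of $H$ is then that of $C_2^s\times X_{64}$, $C_2^s\times X_{128}$ or $C_2^s\times X_{256}$, according as $r=2$, $r=3$ or $r\ge4$. Lemma~\ref{Squares}(1) finishes the proof.
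\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorem~\ref{Kernel} and Proposition~\ref{Sufficiency}, it only remains to derive (a)--(c) when $F$ has a real embedding and $\X_F(G)$ is empty. Then $G$ is almost orthogonal, and Proposition~\ref{Structure} gives (a) and (b). If $F$ is mixed, $\Sm(G)$ consists of the linear characters, so $N=G'$. If $F$ is totally real and $G/N$ is not abelian, apply Proposition~\ref{Quotient} to $G/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Consequences}]
Part (1) is the case $M=N=1$ of Theorem~\ref{Main}.

For (2) it suffices to show that (b), (c) and $M\ne G$ force $G$ to be solvable. By (c) we need only prove that $N$ is solvable. The group $M/N$ is abelian and generated by involutions, so it is a $2$-group. Choose a prime $p$ and a $p$-element $g\notin M$ with $g^p\in M$. By (b), $C_M(g)$ is a $2$-group and $g^M=gN$.

Suppose that $p$ is odd. Then $g^p\in C_M(g)$ is trivial, so all elements of $gN$ have order $p$. Hence the $2$-group $C_N(g)$ is trivial. By Thompson's theorem on fixed-point-free automorphisms of prime order, $N$ is nilpotent.

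Suppose that $p=2$, and put $H=M\GEN g$. We argue as for anticentral elements; compare \cite{Ladisch}. The quotient $H/N$ is an abelian $2$-group, and $|C_H(x)|=[H:N]$ for $x\in gN$. By the second orthogonality relation, every character in $\Irr(H)\setminus\Irr(H/N)$ vanishes on $gN$. Let $P$ be a Sylow $2$-subgroup of $H$ containing $g$. As $PN=H$, the permutation character $(1_P)^H$ takes the value $1$ on $gN$. For $y\in P\cap N$, write $gy=g^h$ with $h\in M$. This element fixes the cosets $P$ and $Ph$, so $h\in P$ and $y\in P'$. Thus $P\cap N$ lies in the Frattini subgroup of $P$. By Tate's theorem \cite[IV.4.7]{Huppert}, $N$ has a normal $2$-complement, and it is solvable by the Odd Order Theorem.

Part (3) follows from (2) and Vinroot's theorem \cite{Vinroot} that a non-abelian finite simple group is totally orthogonal if and only if each element is a product of two involutions.

For (4), the groups $A_n$ with $n\le4$ satisfy the conditions of Theorem~\ref{Main}. Every irreducible character of $A_n$ occurs with multiplicity one in the restriction of a rational representation of $S_n$, so none is symplectic. For $n\ge5$, all of them are real if and only if $n\in\{5,6,10,14\}$ \cite{Berggren}. Now apply (2).
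\end{proof}

\section{Critical groups over number fields}

We turn to Theorem~\ref{Critical}. As in \cite{CdR,BCV}, the starting point is Amitsur's theorem. Recall that the index of a central simple algebra over a number field is the least common multiple of its local indices. A local extension of degree $e$ changes a local index $m$ into $m/\gcd(m,e)$.

\begin{lemma}\label{Polyhedral}
No binary polyhedral group has a component of type {\rm(EC1)} over a totally real field. Over the other fields, the $F$-critical binary polyhedral groups are those in items {\rm(4)} and {\rm(5)} of Theorem~\ref{Critical}.
\end{lemma}

\begin{proof}
The non-linear irreducible characters of these groups are real, apart from two characters of $\SL(2,3)$ whose rational component is $M_2(\Q(\zeta_3))$. By Lemma~\ref{RealDivision}, only symplectic characters $\psi$ of degree $2$ can give type (EC1). If $F$ is totally real, none of them does.

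If $F$ is mixed, all of them do. So the critical groups are those with no proper binary polyhedral quotient. The groups $\SL(2,3)$, $\bo$ and $\SL(2,5)$ have none. The binary polyhedral quotients of $\q_{4m}$ are the $\q_{4m'}$ with $m'\ge2$ and $m/m'$ an odd integer. This gives (5).

Let $F$ be totally imaginary, and let $\psi$ be faithful. Only the finite ramification of the rational component matters. For $\SL(2,3)$, $\bo$ and $\SL(2,5)$, this component is the quaternion algebra $(-1,-1)$ over $\Q$, $\Q(\sqrt2)$ and $\Q(\sqrt5)$ respectively. The first ramifies at $2$, and the others ramify at no finite place.

For $\q_{4m}$, the component is the cyclic algebra $(\Q(\zeta_{2m})/K,-1)$ with $K=\Q(\zeta_{2m})\cap\R$. The extension $\Q(\zeta_{2m})/K$ is unramified at all finite places unless $m$ is a prime power, in which case exactly one finite place ramifies. The algebra ramifies at all real places, and at an even number of places in total. So it has finite ramification exactly when $m$ is a prime power and $[K:\Q]$ is odd. This means that $m=2$, or that $m=p^a$ with $p\equiv3\bmod4$.

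In all cases with finite ramification, the centre $K$ is Galois of odd degree over $\Q$, and the ramified finite place is the only place above a prime $p$. Hence $A_\psi$ is a division algebra if and only if $F$ has a completion of odd degree over $\Q_p$. For $\q_{4p^a}$ this condition does not depend on $a$, so only $a=1$ is critical. This gives (4).
\end{proof}

\begin{lemma}\label{Metacyclic}
Let $p$ be an odd prime, let $d>1$ divide $p-1$, and suppose that every prime divisor of $k$ divides $d$. Let $\chi$ be a faithful irreducible character of $C_p\rtimes_kC_{dk}$. Then $A_\chi$ is a division algebra if and only if one of the following holds.
\begin{itemize}
\item[(i)] $d=k=2$ and $F$ has a real embedding.
\item[(ii)] $(p,d)$ is admissible, $k_F(p,d)$ divides $k$, and for every prime $q\mid d$ there is $j\ge0$ with $k_q=(p^{q^j}-1)_q$.
\end{itemize}
It is a totally definite quaternion algebra if and only if $d=k=2$ and $F$ is totally real.
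\end{lemma}

\begin{proof}
The character $\chi$ is induced from a faithful character of $C_{pk}$. So its rational component is the cyclic algebra $B=(\Q(\zeta_{pk})/E(\zeta_k),\zeta_k)$ of degree $d$, and the index of $B$ divides $k$. If $A_\chi$ is a division algebra whose centre has a real place, then $k\le2$, and hence $d=k=2$. For $d=k=2$ the group is $\q_{4p}$ and $B$ is totally definite. This accounts for (i) and for the last assertion.

The algebra $B$ splits at the finite places not above $p$, since there the extension is unramified and $\zeta_k$ is a unit. It remains to decide when, for every prime $q\mid d$, some local index of $A_\chi$ above $p$ is divisible by $d_q$.

Fix $q$, and put $a_j=(p^{q^j}-1)_q$. Since $q\mid p-1$, the sequence $(a_j)$ is strictly increasing, and $(p^f-1)_q=a_j$ whenever $f_q=q^j$. Put $o=o_k(p)$. For each prime $r\mid k$, the order of $p$ modulo $k_r$ is a power of $r$. So the $q$-part of $o$ is the order of $p$ modulo $k_q$.

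Above $p$, the extension defining $B$ is totally and tamely ramified of degree $d$, with residue field $\F_{p^o}$. A unit is a norm if and only if its residue is a $d$-th power. Hence the local index of $B$ is the order of $\zeta_k$ in $\F_{p^o}^\times/(\F_{p^o}^\times)^d$. It is divisible by $d_q$ if and only if $k_q=(p^o-1)_q$. By the previous paragraph, this holds if and only if $k_q=a_j$ for some $j$, and then the $q$-part of $o$ is $q^j$.

Assume this, and let $w$ be a prime of $FE$ above $p$, with ramification index $e$ and residue degree $f$ over $E$. Then $\mathrm Nw=p^f$. A prime of $FE(\zeta_k)$ above $w$ has local degree $e\cdot\mathrm{lcm}(f,o)/o$ over $E(\zeta_k)$. This degree is prime to $q$ if and only if $w\in W_q$ and $f_q\le q^j$, and the last inequality says that $(\mathrm Nw-1)_q\le k_q$. Requiring such a $w$ for every $q\mid d$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Critical}]
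We first narrow down the candidates. Let $G$ be $F$-critical, and let $B$ be a component of $FG$ of type (EC1). By minimality, $G$ embeds in $B$. Suppose that a proper non-abelian subgroup $H$ is isomorphic to a quotient of $G$. Its $F$-span in $B$ is a division algebra and a component of $FH$, so it is a totally definite quaternion algebra. Therefore:
\begin{itemize}
\item[$(*)$] If a proper non-abelian subgroup $H$ is isomorphic to a quotient of $G$, then $H$ is binary polyhedral and $F$ is totally real.
\end{itemize}

Decompose $G$ as in Theorem~\ref{Amitsur}. If there are several non-trivial factors, write $G=H\times L$ with $H$ a non-abelian factor. By $(*)$, $F$ is totally real and $H$ is binary polyhedral. Then $L$ has odd order, so it is abelian by $(*)$. For a prime $\ell$ dividing $|L|$, the group $H\times C_\ell$ is both a subgroup and a quotient of $G$, and it is not binary polyhedral. Hence $G=H\times C_\ell$.

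If $G=C_{p^a}\rtimes C_n$ with $a>1$, then $(*)$ applies to $C_p\rtimes C_n$. This subgroup must be $\q_{4p}$, and then $G=\q_{4p^a}$. Thus $G$ is binary polyhedral, or of the form $H\times C_\ell$ just described, or one of the groups of Lemma~\ref{Metacyclic}. The first class is settled by Lemma~\ref{Polyhedral}, and we now find the critical groups in the other two.

Let $F$ be totally real, let $H$ be binary polyhedral, and let $\ell$ be a prime not dividing $|H|$. The quotients of $H\times C_\ell$ are the groups $\overline H$ and $\overline H\times C_\ell$, with $\overline H$ a quotient of $H$. The algebra $F[\overline H\times C_\ell]$ is the product of $F\overline H$, which has no component of type (EC1), and of copies of $F(\zeta_\ell)\overline H$. So $H\times C_\ell$ is $F$-critical if and only if $H$ is $F(\zeta_\ell)$-critical. By Lemma~\ref{Polyhedral}, this means that $(H,p)\in\PP(F(\zeta_\ell))$ for some $p$. Equivalently, $(H,p)\in\PP(F)$ and $o_\ell(p)$ is odd. This gives (3).

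Finally let $G=C_p\rtimes_kC_{dk}$ be as in Lemma~\ref{Metacyclic}, with $(d,k)\ne(2,2)$. Its non-linear irreducible characters are the faithful irreducible characters of the quotients $C_p\rtimes_hC_{dh}$ with $h\mid k$. So $G$ is critical exactly when, for fixed $p$ and $d$, the integer $k$ is minimal under divisibility among those giving type (EC1) in Lemma~\ref{Metacyclic}.

If $d>2$ or $F$ is totally imaginary, such integers exist only for admissible $(p,d)$, and the minimal one is $k_F(p,d)$. Note that $d$ divides $k_F(p,d)$. If $d=2$ and $F$ is mixed, the minimal one is $2$, which we have excluded. If $d=2$ and $F$ is totally real, then $(p,2)$ must be admissible and the value $2$ does not count. The minimal one is then $k_F(p,2)$ if this exceeds $2$, and $(p^2-1)_2$ otherwise. The latter happens exactly when $p\equiv3\bmod4$ and $FE$ has a prime above $p$ of odd local degree over $E$. For such $p$ the field $E$ is Galois of odd degree, so the condition reads $(\q_{4p},p)\in\PP(F)$. This gives (1) and (2).
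\end{proof}

\begin{thebibliography}{BCVG16}

\bibitem[Ami55]{Amitsur} S.~A. Amitsur, \emph{Finite subgroups of division rings}, Trans. Amer. Math. Soc. \textbf{80} (1955), 361--386.

\bibitem[BCVG16]{BCV} A.~B\"achle, M.~Caicedo and I.~Van Gelder, \emph{A classification of exceptional components in group algebras over abelian number fields}, J. Algebra Appl. \textbf{15} (2016); arXiv:1412.5458.

\bibitem[BMS67]{BMS} H.~Bass, J.~Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[Ber69]{Berggren} J.~L. Berggren, \emph{Finite groups in which every element is conjugate to its inverse}, Pacific J. Math. \textbf{28} (1969), 289--293.

\bibitem[CdR14]{CdR} M.~Caicedo and \'A.~del R\'{\i}o, \emph{On the Congruence Subgroup Problem for integral group rings}, J. Algebra \textbf{405} (2014), 1--34; arXiv:1309.0974.

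\bibitem[CdRZ23]{CRZ} S.~Chagas, \'A.~del R\'{\i}o and P.~Zalesskii, \emph{Arithmetic lattices of $\mathrm{SO}(1,n)$ and units of group rings}, arXiv:2302.09375.

\bibitem[Che51]{Chevalley} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem[CM98]{CM} D.~Chillag and A.~Mann, \emph{Nearly odd-order and nearly real finite groups}, Comm. Algebra \textbf{26} (1998), 2041--2064.

\bibitem[CJT25]{CJT} R.~Corveleyn, G.~Janssens and D.~Temmerman, \emph{Representing in low rank I: conjugacy, topological and homological aspects}, arXiv:2512.22052.

\bibitem[EKVG15]{EKV} F.~Eisele, A.~Kiefer and I.~Van Gelder, \emph{Describing units of integral group rings up to commensurability}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1401.7854.

\bibitem[Hup67]{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Isa76]{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

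\bibitem[Lad08]{Ladisch} F.~Ladisch, \emph{Groups with anticentral elements}, Comm. Algebra \textbf{36} (2008), 2883--2894.

\bibitem[Oli88]{Oliver} R.~Oliver, \emph{Whitehead groups of finite groups}, Cambridge University Press, 1988.

\bibitem[PR96]{PR96} G.~Prasad and A.~S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996), 91--187.

\bibitem[PR10]{PRsurvey} G.~Prasad and A.~S. Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre}, in: Collected papers of John Milnor, vol.~V, Amer. Math. Soc., 2010; arXiv:0809.1622.

\bibitem[Rag76]{Rag1} M.~S. Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES \textbf{46} (1976), 107--161.

\bibitem[Rag86]{Rag2} M.~S. Raghunathan, \emph{On the congruence subgroup problem, II}, Invent. Math. \textbf{85} (1986), 73--117.

\bibitem[Rei75]{Reiner} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

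\bibitem[Ser70]{Serre} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. \textbf{92} (1970), 489--527.

\bibitem[SW86]{SW} M.~Shirvani and B.~A.~F. Wehrfritz, \emph{Skew linear groups}, Cambridge University Press, 1986.

\bibitem[Vin20]{Vinroot} C.~R. Vinroot, \emph{Totally orthogonal finite simple groups}, Math. Z. \textbf{294} (2020), 1759--1785.

\bibitem[WG88]{WG} K.~S. Wang and L.~C. Grove, \emph{Realizability of representations of finite groups}, J. Pure Appl. Algebra \textbf{54} (1988), 299--310.

\end{thebibliography}

\end{document}
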